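\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uvector}{{\rm e}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\cl}{cl}

\title[The tropical bipolar theorem in topological semimodules]{The tropical bipolar theorem\\ in topological semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaubert and Katz showed that the polars of max-plus cones of $\rmax^n$ are the closed transitive cones of pairs which contain the order relation. We extend this bipolar theorem to topological semimodules, and we determine exactly those in which the bipolar of every system of inequalities is the closure of the set of its formal consequences. They include all finite-dimensional semimodules and the usual spaces of continuous or bounded functions. For closed systems, we show that the theorem holds in a locally compact semimodule precisely when the latter is locally convex, and that it fails in a closed subsemimodule of $\rmax^\N$. Corresponding results for equalities are deduced.
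\end{abstract}

\maketitle

\section{Introduction}

The scalars of tropical convexity form the max-plus semiring $\rmax$, that is, $\R\cup\{-\infty\}$ with the maximum as addition and the usual sum as multiplication. The exponential identifies $\rmax$, together with its topology, with the semiring $\T:=[0,+\infty)$ in which $\lambda\oplus\mu:=\max(\lambda,\mu)$ and the product is the usual one. We use this second model throughout.

A {\em topological semimodule} is a $\T$-semimodule $X$ with a Hausdorff topology for which $(x,y)\mapsto x\oplus y$ and $(\lambda,x)\mapsto\lambda x$ are continuous. It is ordered by $x\leq y\iff x\oplus y=y$. A subset of $X$ is {\em convex} if it contains $x\oplus\lambda y$ whenever it contains $x,y$ and $\lambda\leq1$. We call $X$ {\em locally convex} if each point has a basis of convex neighborhoods.

Such semimodules are the function spaces of idempotent analysis~\cite{KM97}. Their duals, the spaces of idempotent measures, are of the same kind and have been studied by topologists~\cite{Zar06}.

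Tropical separation theorems have mostly followed two lines. The first one treats closed subsets of $\T^n$. It starts with Zimmermann~\cite{Zim77}, see also Cohen, Gaubert, Quadrat and Singer~\cite{CGQS05}. The second one, developed by Litvinov, Maslov and Shpiz~\cite{LMS01} and by Cohen, Gaubert and Quadrat~\cite{CGQ04}, allows any dimension but replaces topology by order: sets are stable under infinite suprema, and the linear forms which separate them may be discontinuous or take the value $+\infty$.

The present paper concerns polars. A {\em linear form} on $X$ is a map $X\to\T$ which preserves $\oplus$ and commutes with scalars. We call it {\em bounded} if it is continuous at the origin, and we denote by $X'$ the set of linear forms which are continuous everywhere. For a set $V$ of linear forms and a set $U\subset X^2$, let
\begin{align*}
V^\circ&:=\set{(f,g)\in X^2}{\phi(f)\leq\phi(g),\;\forall\phi\in V}\;,\\
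U^\diamond&:=\set{\phi\in X'}{\phi(f)\leq\phi(g),\;\forall(f,g)\in U}\;.
\end{align*}
The set $V^\circ$ is the {\em polar} of $V$. If $U$ is read as a system of linear inequalities, then $U^\diamond$ is its solution set, and the {\em bipolar} $(U^\diamond)^\circ$ consists of the inequalities that $U$ implies. Following Gaubert and Katz~\cite{GK09}, we call $W\subset X^2$ a {\em polar cone} if
\begin{itemize}
\item[(P1)] $W$ is a subsemimodule of $X^2$,
\item[(P2)] $W$ contains all the pairs $(f,g)$ such that $f\leq g$,
\item[(P3)] $W$ is a transitive relation.
\end{itemize}
The polar of a subset of $X'$ is a closed polar cone. We say that $X$ has the {\em separation property} if the converse holds. The bipolar theorem of Gaubert and Katz~\cite[Th.~1]{GK09} states that $\T^n$ has the separation property. Their paper also contains an order theoretical version for complete semimodules, which belongs to the second line above.

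This theorem was later refined by Akian, Allamigeon, Gaubert and Sergeev~\cite{AAGS23}, who described polars through their signed parts and a Fourier--Motzkin elimination rule. Allamigeon, Gaubert and Katz~\cite{AGK11} showed that, when $U$ is finite, membership in the bipolar is certified by a strategy in a mean payoff game. Both works take place in $\T^n$.

The classical bipolar theorem holds in every locally convex space, and it gives a formula: one generates a cone algebraically, and then takes its closure. So let $\pol(U)$ be the smallest polar cone containing $U$. It consists of the inequalities derived from $U$ by finitely many applications of (P1)--(P3). We ask in which semimodules the bipolar of $U$ is the closure $\cl\pol(U)$.

A set $L\subset X$ is {\em lower} if $x\leq y\in L$ implies $x\in L$, and an {\em ideal} is a nonempty lower set stable under $\oplus$. We say that $X$ is {\em convex at the origin} if every nonempty open lower set contains an ideal which is a neighborhood of $0$. This holds if $X$ is locally convex, since the lower set generated by a nonempty convex set is an ideal. Our main result answers the question without any assumption on $X$.

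\begin{theorem}[Bipolar]\label{bipolar}
Let $X$ be a topological semimodule. The formula
\begin{equation}\label{formula}
(U^\diamond)^\circ=\cl\pol(U)
\end{equation}
holds for all $U\subset X^2$ if and only if
\begin{itemize}
\item[(i)] $X$ is convex at the origin, and
\item[(ii)] every bounded linear form on $X$ is continuous.
\end{itemize}
Moreover, {\rm (i)} alone holds if and only if every closed polar cone of $X^2$ is the polar of a set of bounded linear forms.
\end{theorem}

We call {\em tame} the semimodules which satisfy (i) and (ii). By~\eqref{formula} they have the separation property, and the theorem of~\cite{GK09} is the case $X=\T^n$. Even in this case, \eqref{formula} is more precise than the description of the bipolar in~\cite{GK09} as the smallest closed polar cone containing $U$: derivations and limits never have to be alternated (Remark~\ref{remfinite}).

In a topological vector space, the analogue of~(ii) follows from translation invariance, which has no tropical counterpart. One may still hope that all locally convex semimodules have the separation property. The next theorem proves this under local compactness, disproves it in general, and gives exact criteria in several classes. We call $X$ {\em finite-dimensional} if, for some $d$, it contains no homeomorphic copy of $[0,1]^{d+1}$. This is so when its covering dimension is finite.

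\begin{theorem}[Separation property]\label{closed}
Let $X$ be a topological semimodule.
\begin{itemize}
\item[(a)] If $X$ is finite-dimensional, then it is tame, and so it has the separation property.
\item[(b)] If $X$ is the positive cone of a Hausdorff locally solid Riesz space, then it has the separation property if and only if it is convex at the origin. In that case it is tame.
\item[(c)] If $X$ is locally compact, then it has the separation property if and only if it is locally convex.
\item[(d)] If $X$ is completely metrizable, then $X^\N$ has the separation property if and only if $X$ is tame.
\item[(e)] Some closed subsemimodule of $\T^\N$ lacks the separation property, although it is the product of two semimodules which have it.
\end{itemize}
\end{theorem}

Assertion~(b) covers $\T^I$ for any set $I$, as well as the spaces of continuous or bounded functions, whereas~(c) covers the idempotent measures on a compact space. We do not have a single intrinsic criterion for the separation property which applies to all topological semimodules. By~(e), this property passes neither to products nor to closed subsemimodules.

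Systems of equalities are handled by the sets $V^\bot$ and $U^\top$, defined like $V^\circ$ and $U^\diamond$ with $=$ in place of $\leq$. A {\em congruence} is an equivalence relation on $X$ which is a subsemimodule of $X^2$. The following result extends~\cite[Th.~2]{GK09}.

\begin{theorem}[Biorthogonal]\label{biorth}
A topological semimodule $X$ has the separation property if and only if every closed congruence on $X$ is of the form $V^\bot$ with $V\subset X'$. If $X$ is tame and $C$ is the smallest congruence containing $U\subset X^2$, then
\[
(U^\top)^\bot=\set{(f,g)\in X^2}{(f\oplus g,f)\in\cl C,\;(f\oplus g,g)\in\cl C}\;.
\]
\end{theorem}

Theorems~\ref{bipolar} and~\ref{biorth} are proved in Section~\ref{secsep}, and Theorem~\ref{closed} in Sections~\ref{sectame}--\ref{secprod}. The separation argument of Section~\ref{secsep} is a coordinate free version of the perturbation argument of~\cite{GK09}, in which Minkowski gauges replace residuation. The converse statements rest on a construction of closed polar cones from semicontinuous functions. The necessity of convexity may be compared with Kalton's theorem~\cite{Kal74} that an $F$-space with the Hahn--Banach extension property is locally convex. For~(a) and~(c) we borrow from Lawson's theory of topological semilattices~\cite{Law69,Law70}, see also~\cite{Gierz03,Pon13}. The borrowed steps are indicated where they occur.

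\section{Preliminaries}

From now on, $X$ is a topological semimodule and $\N=\{1,2,\dots\}$. We write $\down B$ for the lower set generated by $B\subset X$, $\one$ for a vector or function identically equal to $1$, and $\uvector_k$ for the $k$-th unit vector. A map $q:X\to\T$ is {\em homogeneous} if $q(\lambda x)=\lambda q(x)$ for all $\lambda\in\T$ and $x\in X$. When a polar cone $W$ is fixed, $f\preceq g$ stands for $(f,g)\in W$, and a real function $\phi$ is {\em $W$-monotone} if $f\preceq g$ implies $\phi(f)\leq\phi(g)$. The first two lemmas collect standard facts.

\begin{lemma}\label{basic}
The following properties hold.
\begin{itemize}
\item[(i)] The order of $X$ is closed in $X^2$.
\item[(ii)] If $B$ is open, then so is $\down B$.
\item[(iii)] If $x\leq\mu x\oplus y$ and $\mu<1$, then $x\leq y$.
\item[(iv)] A nonempty compact set $S\subset X$ stable under $\oplus$ has a greatest element.
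\end{itemize}
\end{lemma}

\begin{proof}
The order is defined by the equation $x\oplus y=y$ in a Hausdorff space, which gives~(i). For~(ii), note that $\down B$ is the union over $b\in B$ of the open sets $\set{x}{x\oplus b\in B}$. In~(iii), substitution yields $x\leq\mu^kx\oplus y$ for all $k$, and we pass to the limit. Finally, the closed sets $\set{y\in S}{x\leq y}$, for $x\in S$, have the finite intersection property, which gives~(iv).
\end{proof}

If a lower set $L$ is a neighborhood of $0$, its {\em gauge} is
\[
\gamma_L(x):=\inf\set{\lambda>0}{x\in\lambda L}\;.
\]

\begin{lemma}\label{gauge}
The gauge $\gamma_L$ is finite, monotone, homogeneous and continuous at $0$, and $\{\gamma_L<1\}\subset L\subset\{\gamma_L\leq1\}$. It is upper semicontinuous if $L$ is open, and it is a bounded linear form if $L$ is an ideal.
\end{lemma}

\begin{proof}
The sets $\lambda L$, for $\lambda>0$, are lower neighborhoods of $0$. They increase with $\lambda$, and they cover $X$ because $\lambda^{-1}x\to0$ as $\lambda\to\infty$. This gives the first assertion. If $L$ is open, then $\{\gamma_L<\lambda\}=\lambda L$ is open. If $L$ is an ideal, then $x\oplus y\in\lambda L$ exactly when $x\in\lambda L$ and $y\in\lambda L$.
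\end{proof}

All our converse statements will use the following source of closed polar cones.

\begin{lemma}\label{construct}
Let $Z$ and $X$ be topological semimodules. For each $i$ in an index set, let $\pi_i:Z\to X$ be a continuous linear map, and let $R_i:Z\to X$ be a finite sum of maps $g\mapsto q(g)u$, where $u\in X$ and $q:Z\to\T$ is homogeneous and upper semicontinuous. Set
\[
W:=\set{(f,g)\in Z^2}{\pi_i(f)\leq\pi_i(g)\oplus R_i(g),\;\forall i}\;.
\]
If $R_i(f)\leq R_i(g)$ for all $(f,g)\in W$ and all $i$, then $W$ is a closed polar cone.
\end{lemma}

\begin{proof}
Property~(P2) and the stability under scalars are clear. If $(f,g)$ and $(g,h)$ are in $W$, then $\pi_i(f)\leq\pi_i(g)\oplus R_i(g)\leq\pi_i(h)\oplus R_i(h)$, so $W$ is transitive. If $(f,g)$ and $(f',g')$ are in $W$, then so are $(f,g\oplus g')$ and $(f',g\oplus g')$ by (P2) and (P3), and hence so is $(f\oplus f',g\oplus g')$.

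Let a net $(f_\alpha,g_\alpha)$ of $W$ converge to $(f,g)$, and write $R_i=\bigoplus_jq_j(\cdot)u_j$. Given $\delta>0$, we eventually have $q_j(g_\alpha)\leq q_j(g)+\delta$ for all $j$. Since the order is closed, $\pi_i(f)\leq\pi_i(g)\oplus\bigoplus_j(q_j(g)+\delta)u_j$. Letting $\delta\to0$, we get $(f,g)\in W$.
\end{proof}

\section{Separation Theorems}\label{secsep}

In the first separation theorem, the polar cone need not be closed.

\begin{theorem}\label{sep}
Let $X$ be convex at the origin, let $W\subset X^2$ be a polar cone, and let $(s,t)\notin\cl W$. Then there is a $W$-monotone bounded linear form $\phi$ such that $\phi(s)>\phi(t)$.
\end{theorem}

\begin{proof}
Choose open sets $A\ni s$ and $B\ni t$ such that $A\times B$ misses $W$, and $\mu\in(0,1)$ such that $\mu s\in A$. By Lemma~\ref{basic}, $\set{v}{t\oplus v\in\down B}$ is an open lower set containing $0$. Hence it contains an ideal $N$ which is a neighborhood of $0$. Let
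\[
J:=\set{f\in X}{f\preceq t\oplus v\text{ for some }v\in N}\;.
\]
By (P1)--(P3), $J$ is an ideal containing $N$ and $t$, and $f\preceq g\in J$ implies $f\in J$. Thus $\phi:=\gamma_J$ is a $W$-monotone bounded linear form and $\phi(t)\leq1$. If $\mu s$ were in $J$, we would have $\mu s\preceq b$ for some $b\in B$, which is excluded. Therefore $\phi(s)\geq\mu^{-1}>1$.
\end{proof}

The convexity assumption cannot be weakened, even for closed polar cones.

\begin{proposition}\label{converse}
Let $Y$ be either $X'$ or the set of bounded linear forms. Assume that every closed polar cone of $X^2$ is the polar of a subset of $Y$. Then every nonempty open lower set $L$ contains $\{\psi<1\}$ for some $\psi\in Y$. In particular, $X$ is convex at the origin.
\end{proposition}

\begin{proof}
We may assume that $X\neq\{0\}$, so that $L$ contains a vector $u\neq0$. The set $M:=\set{g}{g\oplus u\in L}$ is open and lower, $0\in M\subset L$, and $g\in M$ implies $g\oplus u\in M$. Define
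\[
W:=\set{(f,g)\in X^2}{f\leq g\oplus\gamma_M(g)u}\;.
\]
If $(f,g)\in W$ and $\lambda>\gamma_M(g)$, then $f\leq g\oplus\lambda u\in\lambda M$. Hence $\gamma_M(f)\leq\gamma_M(g)$, and $W$ is a closed polar cone by Lemmas~\ref{gauge} and~\ref{construct}.

As $(u,0)\notin W$, some $W$-monotone $\psi\in Y$ is positive at $u$, and we normalize it by $\psi(u)=1$. Since $\gamma_M(g)u\preceq g$ for all $g$, we get $\gamma_M\leq\psi$. So $L$ contains $\{\psi<1\}$, which is an ideal and a neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bipolar}]
The last assertion follows from Theorem~\ref{sep} and Proposition~\ref{converse}.

Assume (i) and (ii). The bipolar of $U$ is a closed polar cone containing $U$, so it contains $\cl\pol(U)$. If $(s,t)\notin\cl\pol(U)$, the form given by Theorem~\ref{sep} for $W=\pol(U)$ is continuous by~(ii). It belongs to $U^\diamond$, and so $(s,t)\notin(U^\diamond)^\circ$.

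Conversely, assume that~\eqref{formula} holds for all $U$. Then Proposition~\ref{converse} applies with $Y=X'$, which gives~(i). Let $\phi$ be a nonzero bounded linear form. There is an open set $B\ni0$ such that $\phi<1$ on $B$, and hence on $\down B$. Proposition~\ref{converse} provides $\psi\in X'$ such that $\{\psi<1\}\subset\{\phi<1\}$, that is, $\phi\leq\psi$.

For $\delta\in(0,1)$, consider the linear form $\rho:=\phi\oplus\delta\psi$ and the polar cone $W:=\{\rho\}^\circ$. Choose $s$ such that $\rho(s)=1$. As $\delta\psi\leq\rho\leq\psi$, the closed set $\set{(f,g)}{\delta\psi(f)\leq\psi(g)}$ contains $W$ and does not contain $(s,0)$. By~\eqref{formula} applied to $U=W$, there is $\chi\in W^\diamond$ such that $\chi(s)>0$. For any $x$, we have $x\preceq\rho(x)s\preceq x$, whence $\chi(x)=\rho(x)\chi(s)$. Thus $\rho$ is continuous. Since $0\leq\rho-\phi\leq\delta\psi$ and $\delta$ is arbitrary, $\phi$ is a locally uniform limit of continuous functions. This proves~(ii).
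\end{proof}

\begin{proof}[Proof of Theorem~\ref{biorth}]
For a congruence $C$, let $W_C:=\set{(f,g)}{(f\oplus g,g)\in C}$. This is the inverse image of the order of the quotient semimodule $X/C$. Hence it is a polar cone, $C=W_C\cap W_C^{-1}$, and $C^\top=W_C^\diamond$. Conversely, if $W$ is a polar cone, then $C:=W\cap W^{-1}$ is a congruence, and $W_C=W$ because $f\preceq g$ is equivalent to $f\oplus g\preceq g$. So $C\mapsto W_C$ is a bijection from congruences to polar cones. It preserves closedness in both directions and sends $V^\bot$ to $V^\circ$, which proves the first assertion.

Let now $X$ be tame and $C$ be generated by $U$, so that $U^\top=C^\top=W_C^\diamond$. If $(f,g)\in(U^\top)^\bot$, then $(f,g)$ and $(g,f)$ are in $\cl W_C$ by~\eqref{formula}. By continuity of the addition, $(f\oplus g,g)$ and $(f\oplus g,f)$ are in $\cl C$. The other inclusion holds because $(U^\top)^\bot$ is an equivalence relation containing $\cl C$.
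\end{proof}

\begin{example}
The biorthogonal can be larger than $\cl C$, even in $\T^2$. Declare two vectors equivalent when they have the same maximal entry and attain it on the same set of indices. This defines a congruence $C$. For all $\mu<1$, we have $(\uvector_1,\uvector_1\oplus\mu\uvector_2)\in C$, so every $\phi\in C^\top$ satisfies $\phi(\uvector_2)\leq\phi(\uvector_1)$. By symmetry, $(\uvector_1,\uvector_2)\in(C^\top)^\bot$. However, no vector close to $\uvector_1$ is equivalent to a vector close to $\uvector_2$.
\end{example}

\section{Separation theorems in finite dimension and in function spaces}\label{sectame}

We next exhibit tame semimodules, starting with the finite-dimensional ones. No convexity, compactness or finite generation is assumed.

A family $x_1,\dots,x_m$ of $X$ is {\em irredundant} if $x_i\not\leq\bigoplus_{j\neq i}x_j$ for all $i$. The supremum of the sizes of such families is known in semilattice theory as the breadth. Both its relation with the dimension and the fact that finite breadth forces local convexity are classical themes there~\cite{Law69,Law70b,Pon13}.

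\begin{lemma}\label{cube}
If $X$ has an irredundant family of size $m$, then it contains a homeomorphic copy of $[0,1]^m$.
\end{lemma}

\begin{proof}
Let $r_i:=\bigoplus_{j\neq i}x_j$, and choose $\eta\in(0,1)$ such that $\eta x_i\not\leq r_i$ for all $i$. It suffices to show that the continuous map $\lambda\mapsto\bigoplus_j\lambda_jx_j$ is injective on $[\eta,1]^m$. If $\lambda$ and $\lambda'$ have the same image and $\lambda'_i<\lambda_i$, then $\lambda_ix_i\leq\lambda'_ix_i\oplus r_i$. Lemma~\ref{basic}(iii) gives $\lambda_ix_i\leq r_i$, a contradiction.
\end{proof}

The next result contains Theorem~\ref{closed}(a).

\begin{theorem}\label{finite}
A finite-dimensional topological semimodule is convex at the origin, and all its linear forms are continuous.
\end{theorem}

\begin{proof}
By Lemma~\ref{cube}, there is $d\geq1$ such that irredundant families have at most $d$ members. So every finite sum equals the sum of at most $d$ of its terms. Given an open lower set $L\ni0$, choose a neighborhood $B$ of $0$ such that any sum of $d$ elements of $B$ lies in $L$. Then the ideal generated by $B$ is contained in $L$.

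Let $\phi$ be a linear form. We show that a discontinuity of $\phi$ at a point $a$ produces irredundant families of every size.

Assume first that $\phi(a)<c$ and that $a$ is in the closure of $\{\phi\geq c\}$. Fix $\phi(a)<c_1<c_2<\dots<c$. We construct vectors $y_k$ such that $\phi(y_k)=c_k$ and, for every $m$,
\begin{equation}\label{irr}
y_i\not\leq a\oplus\bigoplus_{j\leq m,\,j\neq i}y_j\qquad(1\leq i\leq m)\;.
\end{equation}
Suppose that $y_1,\dots,y_m$ are constructed, with $m\geq0$. Since the order is closed, \eqref{irr} remains true when $a$ is replaced by $a\oplus x$ with $x$ close to $a$. Choose such an $x$ with $\phi(x)\geq c$, and let $y_{m+1}:=(c_{m+1}/\phi(x))x$. As $y_{m+1}\leq x$, the relations~\eqref{irr} hold at stage $m+1$ for $i\leq m$. For $i=m+1$, it suffices to compare the values of $\phi$ on both sides.

Assume now that $\phi(a)>c$ and that $a$ is in the closure of $\{\phi\leq c\}$. Fix $1=\mu_1>\mu_2>\dots>c/\phi(a)$. We construct vectors $y_k$ such that $\phi(y_k)\leq c$ and the family $y_1,\dots,y_{m-1},\mu_ma$ is irredundant for every $m\geq1$. For $m=1$ this holds because $a\neq0$. Suppose that it holds for $m$, and consider the family
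\[
y_1,\dots,y_{m-1},\;\mu_mx,\;\mu_{m+1}a\;.
\]
When $x=a$, none of its first $m$ members is below the sum of the others. For the $y_i$ this is the induction hypothesis, and for $\mu_ma$ it follows from this hypothesis and Lemma~\ref{basic}(iii). The same is then true for $x$ close to $a$. Choose such an $x$ with $\phi(x)\leq c$, and let $y_m:=\mu_mx$. The last member is not below the sum of the others either, since $\phi(\mu_{m+1}a)>c$.

Both cases contradict the choice of $d$, so $\phi$ is upper and lower semicontinuous.
\end{proof}

\begin{remark}\label{remfinite}
In $\T^n$, the closure in~\eqref{formula} can be taken along an explicit curve:
\[
(f,g)\in(U^\diamond)^\circ\iff\big((1-\delta)f,\,g\oplus\delta\one\big)\in\pol(U),\;\forall\delta\in(0,1)\;.
\]
The implication from right to left is clear. For the other one, let $\eta:=\sqrt{1-\delta}$. Any pair $(f',g')\in\pol(U)$ close enough to $(f,g)$ satisfies $\eta f\leq f'$ and $\eta g'\leq g\oplus\delta\one$, and then $\eta^2f\leq\eta f'\preceq\eta g'\leq g\oplus\delta\one$.
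\end{remark}

We turn to function spaces. Let $E$ be a Hausdorff locally solid Riesz space~\cite{AB03}, for instance a normed vector lattice. Its lattice operations are continuous, so its positive cone $E_+$ is a topological semimodule for $x\oplus y:=x\vee y$ and the usual action of scalars.

\begin{proof}[Proof of Theorem~\ref{closed}(b)]
A convex combination, in the usual sense, of two vectors of $E$ is below their supremum. Hence, for $x,y\in E_+$ and $\delta\in(0,1)$,
\[
x\leq y+|x-y|\leq(1-\delta)^{-1}y\oplus\delta^{-1}|x-y|\;.
\]
Apply a bounded linear form $\phi$ to this inequality and to the one with $x$ and $y$ exchanged. Since $\phi(|x-y|)\to0$ as $y\to x$, we obtain
\[
(1-\delta)\phi(x)\leq\liminf_{y\to x}\phi(y)\leq\limsup_{y\to x}\phi(y)\leq(1-\delta)^{-1}\phi(x)\;.
\]
So $E_+$ always satisfies condition~(ii) of Theorem~\ref{bipolar}. We conclude by that theorem and Proposition~\ref{converse}.
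\end{proof}

\begin{example}\label{functions}
In the following positive cones, the origin has a basis of neighborhoods which are ideals, so they are tame: $\T^I$ with the product topology, for any set $I$; the continuous functions from a topological space to $\T$, with uniform convergence on compact sets; and the positive cones of $\ell^\infty(I)$, $c_0(I)$ and $L^\infty$.

For a normed vector lattice $E$, convexity at the origin means that the ideal generated by the positive part of some ball centered at $0$ lies in the unit ball. Thus $E_+$ has the separation property exactly when there is a constant $\kappa$ such that
\[
\|x_1\vee\dots\vee x_m\|\leq\kappa\max_i\|x_i\|
\]
for all $m$ and all $x_i\in E_+$. Up to the constant, this is the defining property of abstract $M$-spaces. In particular, the positive cone of $\ell^p$ lacks the separation property for $1\leq p<\infty$, although the coordinates separate its points.
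\end{example}

\begin{remark}
The tameness of $\T^I$ yields a description of bipolars in an arbitrary topological semimodule $X$. Let $j:X\to\T^{X'}$ be the evaluation map, extended to pairs. The map $\chi\mapsto\chi\circ j$ sends $(\T^{X'})'$ onto $X'$, and so it sends $(jU)^\diamond$ onto $U^\diamond$. Therefore $(U^\diamond)^\circ=j^{-1}(\cl\pol(jU))$. Theorem~\ref{bipolar} tells when the derivations can be carried out inside $X$.
\end{remark}

\section{Separation theorems for locally compact semimodules}

A locally compact and locally convex semimodule need not be tame.

\begin{example}\label{exD}
Let $D:=\set{x\in\T^\N}{x_1\geq x_2\geq\cdots}$, with the product topology. It is locally convex, and the sets $\set{x\in D}{x_1\leq r}$ are compact. The linear form $\ell(x):=\inf_jx_j=\lim_jx_j$ is bounded and upper semicontinuous. It is not continuous, since it vanishes at the vectors $\uvector_1\oplus\dots\oplus\uvector_n$, which tend to $\one$.
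\end{example}

The form given by Theorem~\ref{sep} may thus be discontinuous, and we need another construction. We first separate by a continuous function which preserves sums but ignores scalars, and we make it homogeneous afterwards.

In the next two lemmas, $X$ is locally compact and locally convex, and $W\subset X^2$ is a closed polar cone. As the closure of a convex set is convex, each point has a basis of compact convex neighborhoods. If $S\subset X$ contains $0$ and is stable under $\oplus$, a {\em character} of $S$ is a continuous $W$-monotone map $\chi:S\to[0,1]$ such that $\chi(0)=0$ and $\chi(x\oplus y)=\chi(x)\oplus\chi(y)$.

The first lemma is Lawson's Urysohn type construction for compact semilattices~\cite{Law69}, carried out modulo $W$. We include the proof for completeness.

\begin{lemma}\label{urysohn}
Let $S\ni0$ be compact and stable under $\oplus$, let $F\subset S$ be closed, and let $g\in S$ be such that no $f\in F$ satisfies $f\preceq g$. Then some character of $S$ vanishes at $g$ and equals $1$ on $F$.
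\end{lemma}

\begin{proof}
Open sets, interiors and lower sets are taken in $S$. Call $L\subset S$ {\em saturated} if $x\in S$ and $x\preceq y\in L$ imply $x\in L$. For an open set $O$, let $O^-$ be the set of $y\in S$ such that every $x\in S$ with $x\preceq y$ lies in $O$. It is saturated and contained in $O$. It is also open, because its complement is a projection of the compact set $W\cap((S\setminus O)\times S)$.

We claim that if $L$ is open and saturated and $y\in L$, then there are an open saturated set $L'$ and a vector $h\in L$ such that $y\in L'\subset\down h$. By Lemma~\ref{basic}(iv), the set $\set{x\in S}{x\preceq y}$ has a greatest element $\hat y$, which belongs to $L$. Let $Q\subset L$ be a compact neighborhood of $\hat y$ stable under $\oplus$, and let $h$ be its greatest element. The open set $O:=\set{x\in S}{x\oplus\hat y\in\operatorname{int}Q}$ satisfies $\down\hat y\subset O\subset\down h$, so the claim holds with $L':=O^-$.

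Start with $h_0:=g$ and $L_1:=(S\setminus F)^-$, so that $h_0\in L_1$. Whenever $r'<r''$ are consecutive dyadic numbers of some level with $h_{r'}\in L_{r''}$, the claim provides $L_r$ and $h_r$ for their midpoint $r$, such that $h_{r'}\in L_r\subset\down h_r$ and $h_r\in L_{r''}$. In this way we obtain
\[
g\in L_r\subset\down h_r\subset L_{r'}\quad\text{for all dyadic }0<r<r'\leq1\;.
\]
With $r$ ranging over the dyadic numbers of $(0,1)$ and $\inf\emptyset=1$, define
\[
\chi(x):=\inf\set{r}{x\in L_r}=\inf\set{r}{x\leq h_r}\;.
\]
By the first expression, $\chi$ is upper semicontinuous and $W$-monotone, vanishes at $g$ and at $0$, and equals $1$ on $F$. By the second one, it is lower semicontinuous and preserves $\oplus$.
\end{proof}

\begin{lemma}\label{global}
If $(s,t)\notin W$, there is a character $\chi$ of $X$ which vanishes at $t$ and on a neighborhood of $0$, and such that $\chi(s)=1$.
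\end{lemma}

\begin{proof}
Let $K$ be a compact convex neighborhood of $0$, dilated so as to contain $s$ and $t$. The sets $S_n:=nK$ are compact, increasing and stable under $\oplus$, and their interiors cover $X$. By Lemma~\ref{urysohn}, some character $\chi_1$ of $S_1$ satisfies $\chi_1(t)=0$ and $\chi_1(s)=1$.

Given a character $\chi_n$ of $S_n$, we extend it approximately to $S_{n+1}$. Let $m:=2^{n+2}$. For $1\leq j\leq m$, let $g_j$ be the greatest element of $\set{x\in S_n}{\chi_n(x)\leq(j-1)/m}$, and let $F_j:=\set{x\in S_n}{\chi_n(x)\geq j/m}$. Since $\chi_n$ is $W$-monotone, Lemma~\ref{urysohn} gives a character $\xi_j$ of $S_{n+1}$ which vanishes at $g_j$ and equals $1$ on $F_j$. Then
\[
\chi_{n+1}:=\bigoplus_{1\leq j\leq m}\frac jm\,\xi_j
\]
is a character of $S_{n+1}$. For $x\in S_n$, we have $\xi_j(x)=1$ if $j/m\leq\chi_n(x)$, and $\xi_j(x)=0$ if $j/m\geq\chi_n(x)+1/m$. Hence $|\chi_{n+1}-\chi_n|\leq2^{-n-2}$ on $S_n$.

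The maps $\chi_n$ therefore converge, uniformly on each $S_k$, to a character of $X$ which is at most $1/4$ at $t$ and at least $3/4$ at $s$. It remains to compose it with a continuous nondecreasing map equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,1]$.
\end{proof}

We can now prove Theorem~\ref{closed}(c), with one more equivalent condition.

\begin{theorem}\label{loccomp}
For a locally compact topological semimodule $X$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $X$ is locally convex,
\item[(ii)] $X$ has the separation property,
\item[(iii)] $X'$ separates the points of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Let $W$ be a closed polar cone and $(s,t)\notin W$. Choose $\mu\in(0,1)$ such that $(\mu s,t)\notin W$, let $\chi$ be the character given by Lemma~\ref{global} for this pair, and set
\[
\phi(x):=\sup_{\lambda>0}\lambda\,\chi(\lambda^{-1}x)\;.
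\]
Since $\chi$ vanishes near $0$, each point of $X$ has a neighborhood $B$ for which there is $\Lambda>0$ such that $\chi(\lambda^{-1}x)=0$ whenever $x\in B$ and $\lambda\geq\Lambda$. Since $\chi\leq1$, the function $\lambda\chi(\lambda^{-1}x)$, extended by $0$ at $\lambda=0$, is continuous on $[0,\Lambda]\times B$. By compactness of $[0,\Lambda]$, the map $\phi$ is finite and continuous on $B$. It is homogeneous by a change of variable, and it preserves $\oplus$ and is $W$-monotone because $\chi$ has these properties. So $\phi\in W^\diamond$. We have $\chi(\lambda^{-1}t)=0$ for $\lambda\geq1$, whence $\phi(t)\leq1$, whereas $\mu\phi(s)\geq\chi(\mu s)=1$. Thus $(s,t)\notin(W^\diamond)^\circ$.

(ii)$\implies$(iii). The order of $X$ is a closed polar cone.

(iii)$\implies$(i). Let $K$ be a compact neighborhood of $0$. Its boundary $\partial K$ is compact and does not contain $0$, so a finite sum $\psi$ of elements of $X'$ satisfies $\psi>1$ on $\partial K$. If $x\notin K$, the path $\set{\lambda x}{0\leq\lambda\leq1}$ meets $\partial K$, and so $\psi(x)>1$. Hence the sets $\{\psi\leq r\}$ are compact. On each of them, the topology of $X$ agrees with the weak topology defined by $X'$, which is coarser and Hausdorff. The sets $\{\psi<r\}$ are weakly open and cover $X$, so the two topologies are equal. Finally, the inverse image of an interval by a linear form is convex, so the weak topology is locally convex.
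\end{proof}

Let $K$ be a compact Hausdorff space and $E:=C(K,\T)$, with the uniform topology. The linear forms on $E$ are the {\em idempotent measures} on $K$. They form a topological semimodule $M(K)$ under pointwise convergence. The bipolar theorem holds on both sides of this pairing. On the side of measures, it is a tropical analogue of the expected multi-utility theorem of Dubra, Maccheroni and Ok~\cite{DMO04}.

\begin{corollary}
The closed polar cones of $E^2$ are the polars of the subsets of $M(K)$. The closed polar cones of $M(K)^2$ are the sets
\[
\set{(m,m')\in M(K)^2}{m(y)\leq m'(y),\;\forall y\in V}\;,\qquad V\subset E\;.
\]
\end{corollary}

\begin{proof}
Every $m\in M(K)$ satisfies $m(y)\leq m(\one)\|y\|_\infty$. As $E$ is tame by Example~\ref{functions}, we get $E'=M(K)$ and the first assertion. By the same bound and Tychonoff's theorem, the sets $\set{m}{m(\one)\leq r}$ are compact. So Theorem~\ref{loccomp} applies to $M(K)$, and it remains to show that every $\Phi\in M(K)'$ is the evaluation at some element of $E$.

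We recall the argument of the idempotent Riesz theorem~\cite{KM97}. Given $m\in M(K)$, let $w(z):=\inf\set{m(y)}{y\in E,\,y(z)\geq1}$, so that $w(z)y(z)\leq m(y)$ for all $y\in E$. If $c>\sup_zw(z)y(z)$, then for each $z$ there is $y_z\in E$ such that $y_z(z)>y(z)$ and $m(y_z)<c$. By compactness, $y$ is below a finite sum of the $y_z$, so $m(y)<c$. Therefore $m(y)=\sup_zw(z)y(z)$, and the finite linear combinations of the evaluations $\delta_z$ are dense in $M(K)$. The function $y_\Phi(z):=\Phi(\delta_z)$ is continuous, and $\Phi(m)=m(y_\Phi)$ holds on these combinations, hence everywhere.
\end{proof}

\begin{example}
Local compactness does not imply the conditions of Theorem~\ref{loccomp}. The following construction is modeled on Lawson's compact semilattice with no interval homomorphisms~\cite{Law70}. Let $X$ be the set of pairs $(\tau,x)$, where $\tau\in\T$ and $x=(x^p)_{p\in\N}$ is a sequence of blocks $x^p\in\T^{p^p}$ such that $\|x^p\|_p\leq\tau$. Give $X$ the product topology, the coordinatewise order and the coordinatewise action of scalars. Any two elements have a least upper bound in $X$, namely
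\[
(\tau,x)\oplus(\sigma,y):=\Big(\max\big(\tau,\sigma,\sup_p\|x^p\vee y^p\|_p\big),\,x\vee y\Big)\;.
\]
Since $\|x^p\vee y^p\|_p\leq2^{1/p}\max(\tau,\sigma)$, the first coordinate is the locally uniform limit of its truncations to finitely many $p$, so $\oplus$ is continuous. The sets $\{\tau\leq r\}$ are compact. Any $\phi\in X'$ is bounded by some $\kappa$ on $\{\tau\leq1\}$. The sum of the elements $(1,\uvector_j)$, where $\uvector_j$ ranges over the $p^p$ unit vectors of the $p$-th block, is above $(p,0)$. Hence $p\,\phi(1,0)\leq\kappa$ for all $p$, and $X'$ does not separate $(1,0)$ from the origin.
\end{example}

\section{Separation in products}\label{secprod}

Tameness behaves well under products.

\begin{lemma}\label{product}
A bounded linear form on a product of topological semimodules depends on finitely many coordinates. A product of tame semimodules is tame.
\end{lemma}

\begin{proof}
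A neighborhood of $0$ in $\prod_iX_i$ contains a set $\prod_{i\in F}B_i\times\prod_{i\notin F}X_i$, where $F$ is finite and each $B_i\ni0$ is open. If a linear form $\phi$ is less than $1$ on this set, then by homogeneity it vanishes on the vectors supported outside $F$. So $\phi(x)=\bigoplus_{i\in F}\phi_i(x_i)$, where the forms $\phi_i$ are bounded. If the $X_i$ are tame, it follows that $\phi$ is continuous. Moreover, a lower set containing the above product contains $\prod_{i\in F}N_i\times\prod_{i\notin F}X_i$, where $N_i\subset\down B_i$ is an ideal and a neighborhood of $0$.
\end{proof}

The separation property does not. Let $D$ and $\ell$ be as in Example~\ref{exD}. Then $D$ has the separation property by Theorem~\ref{loccomp}, and $\T^\N$ has it because it is tame. Their product is isomorphic to a closed subsemimodule of $\T^\N$, so the next result proves Theorem~\ref{closed}(e).

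\begin{theorem}\label{counter}
The semimodule $Z:=D\times\T^\N$ does not have the separation property.
\end{theorem}

\begin{proof}
Let $\lambda_k:=1+1/k$. For $j\in\N$ and $(x,v)\in Z$, define
\[
q_j(x,v):=\inf_{m\in\N}\Big(\lambda_m\ell(x)\oplus\frac1j\bigoplus_{k<m}v_k\Big)\;.
\]
These maps are homogeneous and upper semicontinuous. Let $W$ consist of the pairs $((x',v'),(x,v))\in Z^2$ such that
\[
v'\leq v\quad\text{and}\quad x'_j\leq x_j\oplus q_j(x,v),\;\forall j\in\N\;.
\]
For such a pair, fixing $m$ and letting $j\to\infty$ gives $\ell(x')\leq\lambda_m\ell(x)$. Hence $\ell(x')\leq\ell(x)$, and so $q_j(x',v')\leq q_j(x,v)$ for all $j$. By Lemma~\ref{construct}, applied to the coordinate maps $Z\to\T$, the set $W$ is a closed polar cone. It does not contain $(s,0)$, where $s:=(\one,0)$.

Let $\Phi\in W^\diamond$. By Lemma~\ref{product}, $\Phi(0,\uvector_k)=0$ for some $k$. For $j\leq n$ we have $q_j(\one,2n\uvector_k)\geq\lambda_k$: in the infimum, the first term is at least $\lambda_k$ if $m\leq k$, and the second one is at least $2$ if $m>k$. Thus, with $s_n:=(\uvector_1\oplus\dots\oplus\uvector_n,0)$,
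\[
\lambda_ks_n\preceq s\oplus2n(0,\uvector_k)\;.
\]
It follows that $\lambda_k\Phi(s_n)\leq\Phi(s)$. As $s_n\to s$ and $\lambda_k>1$, we get $\Phi(s)=0$. Therefore $(s,0)\in(W^\diamond)^\circ\setminus W$.
\end{proof}

In a countable power, any failure of tameness can be turned into a counterexample of this kind.

\begin{proof}[Proof of Theorem~\ref{closed}(d)]
If $X$ is tame, then so is $Z:=X^\N$ by Lemma~\ref{product}. Conversely, assume that $Z$ has the separation property, and let $\iota_k:X\to Z$ be the inclusion of the $k$-th factor. If $L\subset X$ is nonempty, open and lower, then by Proposition~\ref{converse} the set $\set{g\in Z}{g_1\in L}$ contains an ideal which is a neighborhood of $0$. Taking its inverse image by $\iota_1$, we see that $X$ is convex at the origin.

Let $\phi$ be a bounded linear form on $X$ which is discontinuous at $a$. Necessarily $a\neq0$. We shall construct a closed polar cone $W\subset Z^2$ such that $(\iota_1a,0)\notin W$ and
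\begin{equation}\label{cascade}
\Phi(\iota_{k+1}a)=0\implies\Phi(\iota_ka)=0\qquad(\Phi\in W^\diamond,\;k\in\N)\;.
\end{equation}
By Lemma~\ref{product}, $\Phi(\iota_ka)=0$ for $k$ large. So~\eqref{cascade} forces $\Phi(\iota_1a)=0$ for all $\Phi\in W^\diamond$, which contradicts the separation property.

{\em First case: $\phi$ is not upper semicontinuous on $X$.} Choosing $a$ suitably and rescaling $\phi$, we get a sequence $a_n\to a$ such that $\phi(a_n)\geq1>\phi(a)$. Let $u:=\theta a$, where $\theta>1$ is such that $\phi(u)<1$. Since the order of $Z$ is a closed polar cone, there is $\psi\in X'$ such that $\psi(u)=1$.

Say that $\lambda\in\T^\N$ is {\em admissible} for $g\in Z$ if, for every $k$, there is $n\in\N$ such that
\begin{equation}\label{adm}
\lambda_ka_n\leq g_k\oplus\lambda_ku\quad\text{and}\quad n\lambda_k\leq\psi(g_{k+1})\oplus\lambda_{k+1}\;.
\end{equation}
This condition is automatic when $\lambda_k=0$. Applying $\phi$ to the first inequality gives $\lambda_k\leq\phi(g_k)$.

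Suppose that $g^i\to g$ and that $\lambda^i$ is admissible for $g^i$. Being homogeneous and continuous at $0$, the form $\phi$ is locally bounded, so a subsequence of $(\lambda^i)$ converges to some $\lambda\in\T^\N$. If $\lambda_k>0$, the second inequality in~\eqref{adm} shows that the corresponding integers $n$ stay bounded along this subsequence. One of them occurs infinitely often, and we can pass to the limit in~\eqref{adm}. Hence $\lambda$ is admissible for $g$.

In particular, the set of admissible sequences for a given $g$ is compact. It contains $0$, and it is stable under $\oplus$, as one sees by using, for each $k$, the integer $n$ of the sequence with the larger $k$-th entry. So it has a greatest element $(q_k(g))_{k\in\N}$. The maps $q_k$ are homogeneous, and they are upper semicontinuous by the preceding paragraph. Let
\[
W:=\set{(f,g)\in Z^2}{f_k\leq g_k\oplus q_k(g)u,\;\forall k}\;.
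\]
Given $(f,g)\in W$, we claim that the sequence $\lambda_k:=q_k(f)\oplus q_k(g)$ is admissible for $g$. Condition~\eqref{adm} is clear when $\lambda_k=q_k(g)$. Otherwise $\lambda_k=q_k(f)>q_k(g)$, and for some $n$,
\[
\lambda_ka_n\leq f_k\oplus\lambda_ku\leq g_k\oplus\lambda_ku\;,\qquad
n\lambda_k\leq\psi(f_{k+1})\oplus q_{k+1}(f)\leq\psi(g_{k+1})\oplus\lambda_{k+1}\;.
\]
This proves the claim. Thus $q_k(f)\leq q_k(g)$ for all $k$, and $W$ is a closed polar cone by Lemma~\ref{construct}. Clearly $(\iota_1a,0)\notin W$.

The sequence $\uvector_k$ is admissible for $g:=\iota_ka_n\oplus n\,\iota_{k+1}u$, so $\iota_ku\preceq g$. If $\Phi\in W^\diamond$ vanishes at $\iota_{k+1}a$, we obtain $\theta\Phi(\iota_ka)\leq\Phi(\iota_ka_n)$. Letting $n\to\infty$ gives~\eqref{cascade}.

{\em Second case: $\phi$ is upper semicontinuous on $X$.} After rescaling $\phi$, there is a sequence $a_n\to a$ such that $\phi(a_n)\leq1<\phi(a)$. Note that $z\oplus a_n\to z$ whenever $z\geq a$. Passing to a subsequence, we may thus assume that the consecutive distances in the increasing sequence $(a\oplus a_1\oplus\dots\oplus a_m)_m$ are summable, for a complete metric defining the topology. The limit $b$ of this sequence is an upper bound of all the $a_n$. Let $c_m:=a_1\oplus\dots\oplus a_m$ and
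\[
W:=\set{(f,g)\in Z^2}{f_k\leq g_k\oplus\phi(g_k)c_m\oplus m^{-1}\phi(g_{k+1})b,\;\forall k,m\in\N}\;.
\]
We have $\phi(c_m)\leq1$. Applying $\phi$ and letting $m\to\infty$, we get $\phi(f_k)\leq\phi(g_k)$ for all $(f,g)\in W$ and all $k$. By Lemma~\ref{construct}, $W$ is a closed polar cone, and again $(\iota_1a,0)\notin W$.

Let $u:=\phi(a)^{-1}a$. Since $a_n\leq c_m\oplus(n/m)b$ for all $m$ and $n$, we have $\iota_ka_n\preceq\iota_ku\oplus n\,\iota_{k+1}u$. If $\Phi\in W^\diamond$ vanishes at $\iota_{k+1}a$, then $\Phi(\iota_ka_n)\leq\phi(a)^{-1}\Phi(\iota_ka)$. Letting $n\to\infty$ gives~\eqref{cascade} in this case too.
\end{proof}

\end{document}
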